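\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform ultrafilters and a problem of Talagrand]{Uniform ultrafilters on $\omega_2$ and a problem of Talagrand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Talagrand, Mykhaylyuk and Pol found a Baire space $E$, a compact space $K$ and a separately continuous function $e:E\times K\to\{0,1\}$ whose restriction to every non-meager Borel set is discontinuous. We give a short and elementary proof of their theorem. In our example $E$ consists of the subsets of $\omega_2$ modulo countable sets, $K$ consists of the uniform ultrafilters on $\omega_2$, and $e$ is the membership relation.
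\end{abstract}

\maketitle

\section{Introduction}

By a space we mean a Tychonoff space. For Baire spaces, Choquet spaces and the Baire property we refer to \cite[\S 8]{Ke}; every Choquet space is Baire. An ordinal is identified with the set of smaller ordinals.

By a theorem of Namioka \cite{N}, if $E$ is \v{C}ech-complete and $K$ is compact, then each separately continuous real function on $E\times K$ is jointly continuous at all points of $G\times K$, for some comeager set $G\subseteq E$. Talagrand \cite[Th\'eor\`eme 2]{T} showed that this can fail for a Choquet space $E$, and he asked whether a much weaker conclusion survives.

\begin{problem}[\cite{T}, Probl\`eme 3]
Must a separately continuous real function on the product of a Baire space and a compact space be jointly continuous somewhere?
\end{problem}

A construction of Mykhaylyuk \cite[Example 3.4]{M} gives a negative answer, provided that closed nowhere dense $P$-sets cover $\beta\mathbb N\setminus\mathbb N$. (A set is a $P$-set if the family of its neighbourhoods is closed under countable intersections.) This hypothesis is consistent \cite{BFM}, but it contradicts CH \cite{KvMM}. The problem was settled in ZFC by Mykhaylyuk and Pol, in the following strong form.

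\begin{theorem}[\cite{MP}, Theorem 1.2]\label{th:main}
There are a Baire space $E$, a compact space $K$ and a separately continuous function $e:E\times K\to\{0,1\}$ such that $e|_S$ is discontinuous for every non-meager Borel set $S\subseteq E\times K$. Moreover, $E$ can be chosen to be a Choquet space.
\end{theorem}

The proof in \cite{MP} starts from a compact space of Kunen, van Mill and Mills \cite{KvMM} covered by closed nowhere dense $P$-sets, and lifts this cover to Gleason's projective cover \cite{G}. It then builds a sequence of continuous functions, along with two sequences of points, and glues the functions together by a separation argument for $P$-sets in extremally disconnected spaces.

The purpose of this note is to prove Theorem \ref{th:main} without these tools. We work directly with subsets of $\omega_2$. The gluing then amounts to taking the upper limit of a sequence of sets, and the two values of $e$ are obtained by adding one set and by removing it. The only topological facts we need are the compactness of the space of ultrafilters, the Baire property of Borel sets, and the fact that Choquet spaces are Baire.

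Let us indicate what is borrowed. Pairing sets with ultrafilters goes back to Talagrand's example \cite{T}. The use of an evaluation map and of nested rectangles follows \cite{M} and \cite{MP}, and our topology on $E$ is modelled on theirs, cf.\ Comment 4.1. Separate continuity comes from a classical observation on ultrafilters, due to Kunen and Prikry \cite{KP}, whose short proof is included. Our contribution is the choice of the spaces and the verification it permits.

\section{The membership function and Baire category}

Call a subset of $\omega_2$ \emph{large} if it has cardinality $\aleph_2$. Let $K$ be the set of uniform ultrafilters on $\omega_2$, i.e., ultrafilters all of whose members are large. This is a closed subspace of the \v{C}ech--Stone compactification of the discrete space $\omega_2$, so $K$ is compact. The open-and-closed sets
$$
[B]=\{u\in K: B\in u\},\qquad B\subseteq\omega_2,
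$$
form a base of $K$, and $[B]\neq\emptyset$ exactly when $B$ is large.

For each function $g:\omega_2\to\omega_1$ we put
$$
I_g=\{D\subseteq\omega_2: \sup g(D)<\omega_1\}.
$$
Countable subsets of $\omega_1$ are bounded. Hence $I_g$ is a $\sigma$-ideal containing all countable sets, the pointwise supremum of functions $g_1,g_2,\ldots:\omega_2\to\omega_1$ again takes values in $\omega_1$, and
\begin{equation}\label{eq:sup}
I_g=\bigcap_n I_{g_n}\quad\text{for } g=\sup_n g_n .
\end{equation}

Let $E$ be the family of all subsets of $\omega_2$, two sets being identified if their symmetric difference is countable. The basic open sets in $E$ are
\begin{equation}\label{eq:N}
N(A,g)=\{A'\in E: A\triangle A'\in I_g\},\qquad A\in E,\quad g:\omega_2\to\omega_1 .
\end{equation}
For a fixed $g$, these are the cosets of a subgroup of $(E,\triangle)$, so they partition $E$. Together with \eqref{eq:sup}, this shows that the sets \eqref{eq:N} form a base of a topology, and that they are open-and-closed in it. If $A\triangle A'$ is uncountable, then some $g$ maps it onto $\omega_1$, and $A'\notin N(A,g)$. Thus $E$ is a Tychonoff space.

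Finally, we define $e:E\times K\to\{0,1\}$ by
$$
e(A,u)=1\iff A\in u .
$$
This is unambiguous, since no $u\in K$ has a countable member.

\begin{lemma}\label{l:nested}
If $N(A_1,g_1)\supseteq N(A_2,g_2)\supseteq\dots$, then $\bigcap_n N(A_n,g_n)=N(A,g)$ for some $A$ and $g$. In particular, $E$ is a Choquet space.
\end{lemma}

\begin{proof}
Let $A=\bigcap_k\bigcup_{m\geq k}A_m$ and $g=\sup_n g_n$. For $m\geq n$ we have $A_m\in N(A_n,g_n)$, and therefore
$$
A\triangle A_n\subseteq\bigcup_{m\geq n}(A_m\triangle A_n)\in I_{g_n}.
$$
Hence $N(A_n,g_n)=N(A,g_n)$ for every $n$, and by \eqref{eq:sup} the intersection of these sets is $N(A,g)$. It follows that the second player wins the Choquet game by always choosing basic open sets.
\end{proof}

\begin{theorem}\label{th:both}
If $W\subseteq E\times K$ is nonempty and open and $M\subseteq E\times K$ is meager, then $e$ takes both values on $W\setminus M$.
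\end{theorem}

\begin{proof}
Cover $M$ by closed nowhere dense sets $F_1,F_2,\dots$, and choose successively a decreasing sequence of nonempty basic rectangles
$$
N(A_n,g_n)\times[B_n]\subseteq W\setminus F_n .
$$
By Lemma \ref{l:nested}, $\bigcap_n N(A_n,g_n)=N(A,g)$ for some $A$ and $g$.

Each $B_n$ is large and $g$ takes at most $\aleph_1$ values, so $g$ is constant on a large set $D_n\subseteq B_n$. Then $D=\bigcup_n D_n$ belongs to $I_g$, whence
$$
A\cup D\in N(A,g)\quad\text{and}\quad A\setminus D\in N(A,g).
$$
The compact sets $[D]\cap[B_n]$ decrease, and they are nonempty because $[D_n]\subseteq[D]\cap[B_n]$. Let $u$ be a common point of these sets. The points $(A\cup D,u)$ and $(A\setminus D,u)$ lie in all the rectangles, hence in $W\setminus M$. Since $D\in u$, we have $e(A\cup D,u)=1$ and $e(A\setminus D,u)=0$.
\end{proof}

In particular, taking $M=\emptyset$, we see that $e$ is jointly continuous at no point.

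\section{Proof of Theorem \ref{th:main}}

\subsection{A lemma of Kunen and Prikry}
The next lemma says that uniform ultrafilters on $\omega_2$ are $\omega_1$-descendingly incomplete, in the terminology of Chang \cite{C}. It is a special case of a result in \cite{KP}, and the proof is the standard argument with Ulam's matrix \cite{U}.

\begin{lemma}\label{l:KP}
For every $u\in K$ there is a function $g:\omega_2\to\omega_1$ which is unbounded on each member of $u$, i.e., $u\cap I_g=\emptyset$.
\end{lemma}

\begin{proof}
For each $\beta<\omega_2$ fix an injection $h_\beta:\beta\to\omega_1$. For $\alpha<\omega_2$ define $p_\alpha:\omega_2\to\omega_1$ by $p_\alpha(\beta)=h_\beta(\alpha)$ if $\beta>\alpha$, and $p_\alpha(\beta)=0$ otherwise. If some $p_\alpha$ is unbounded on each member of $u$, we are done. If not, then, as $u$ is uniform, for every $\alpha<\omega_2$ there is $\xi_\alpha<\omega_1$ such that
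$$
S_\alpha=\{\beta<\omega_2:\beta>\alpha\ \text{ and }\ h_\beta(\alpha)\leq\xi_\alpha\}\in u .
$$
Choose distinct ordinals $\alpha_i<\omega_2$, $i<\omega_1$, for which $\xi_{\alpha_i}$ has the same value $\xi$. Since $h_\beta$ is injective and $\xi$ is countable, each $\beta$ lies in $S_{\alpha_i}$ for only countably many $i$. Hence the formula
$$
g(\beta)=\sup\{i<\omega_1:\beta\in S_{\alpha_i}\}\qquad(\sup\emptyset=0)
$$
defines a function $g:\omega_2\to\omega_1$. We have $g\geq i$ on $S_{\alpha_i}$, and each member of $u$ meets every $S_{\alpha_i}$, so $g$ is as required.
\end{proof}

\subsection{The properties of $e$}
We know that $K$ is compact and that $E$ is a Choquet space, hence a Baire space.

For a fixed $A$, the function $e(A,\cdot)$ is the characteristic function of the open-and-closed set $[A]$. For a fixed $u$, take $g$ from Lemma \ref{l:KP}. If $A'\in N(A,g)$, then $A\triangle A'\notin u$, and so $e(A',u)=e(A,u)$. Thus $e(\cdot,u)$ is locally constant, and $e$ is separately continuous.

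Suppose that $S\subseteq E\times K$ is a non-meager Borel set and $e|_S$ is continuous. The sets $S\cap e^{-1}(0)$ and $S\cap e^{-1}(1)$ are relatively open in $S$, hence Borel, and one of them is non-meager. Having the Baire property, this set contains $W\setminus M$ for some nonempty open $W$ and some meager $M$. Then $e$ is constant on $W\setminus M$, contrary to Theorem \ref{th:both}. \qed

\section{Comments}

\subsection{The relation to $P$-sets}
Although $P$-sets were not used above, they explain how the example fits the scheme of \cite{M} and \cite{MP}. The closed set
$$
L_g=K\setminus\bigcup\{[D]:D\in I_g\}
$$
is nowhere dense, as every large set has a large subset in $I_g$. By compactness, the sets $K\setminus[D]$, $D\in I_g$, form a base of neighbourhoods of $L_g$, and since $I_g$ is a $\sigma$-ideal, $L_g$ is a $P$-set. Lemma \ref{l:KP} states that the sets $L_g$ cover $K$. So $K$ replaces both the space of Kunen, van Mill and Mills, which also exploits the interplay between $\omega_1$ and $\omega_2$, and its projective cover. By \eqref{eq:sup}, every $G_\delta$-set in $E$ is open, as is the case in \cite[5.2]{MP}.

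\subsection{The weight of the spaces}
The spaces in \cite{MP} have weight $2^{\aleph_2}$, and it is noted in \cite[5.1]{MP} that when $E$ is Choquet, neither weight can be smaller than $2^{\aleph_0}$. Our example can be thinned out so that both weights are at most $\lambda=\aleph_2^{\aleph_0}=\max\{\aleph_2,2^{\aleph_0}\}$, which is therefore optimal if CH fails.

Indeed, in the proof of Lemma \ref{l:KP} take $\gamma<\omega_2$ greater than all $\alpha_i$. The function $q_{\gamma,\xi}:\omega_2\to\omega_1$ given by
$$
q_{\gamma,\xi}(\beta)=\sup\{h_\gamma(\alpha):\alpha<\min\{\beta,\gamma\},\ h_\beta(\alpha)\leq\xi\}
$$
is at least $h_\gamma(\alpha_i)$ on $S_{\alpha_i}$. The ordinals $h_\gamma(\alpha_i)$ are distinct, so $q_{\gamma,\xi}$ can serve as $g$. Thus the lemma needs only the $\aleph_2$ functions $p_\alpha$ and $q_{\gamma,\xi}$. Let $\mathcal G$ consist of the suprema of sequences of these functions, and let $\Sigma$ be the $\sigma$-algebra generated by the fibres of members of $\mathcal G$. Both families have cardinality at most $\lambda$.

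Replace $K$ by its image under the map $u\mapsto u\cap\Sigma$ into the Stone space of $\Sigma$. Replace $E$ by the quotient of $\Sigma$ by the ideal $\Sigma\cap\bigcap_{g\in\mathcal G}I_g$, with the basic sets \eqref{eq:N} for $g\in\mathcal G$. The function $e$ is still well defined, because every $u$ is disjoint from some $I_g$ with $g\in\mathcal G$. The proofs of Lemma \ref{l:nested}, Theorem \ref{th:both} and Section 3.2 apply unchanged, once $D_n$ is taken to be a large intersection of $B_n$ with a fibre of $g$.

\end{document}
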